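\documentclass{amsart}
\usepackage{amssymb}
\def\ZZ{{\mathbb Z}}\def\QQ{{\mathbb Q}}\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}\def\HH{{\mathbb H}}\def\PP{{\mathbb P}}
\def\Ell{{\mathcal Ell}}\def\K{{\mathcal K}}\def\E{{\mathcal E}}
\def\e{{\mathbf e}}\def\Lie{{\mathfrak a}}\def\La{\Lambda}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Elliptic genera, abelian fibrations and Fourier--Mukai partners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two relatively minimal abelian fibrations over the same base have the same two variable elliptic genus if their generic fibers are derived equivalent. The dimension and the singular and multiple fibers are arbitrary. In particular, the elliptic genus is a derived invariant of good minimal models with abelian Iitaka fibers. We also show that for smooth moduli spaces of one-dimensional sheaves on the plane it is independent of the Euler characteristic of the sheaves. The proof expresses the elliptic class of a degeneration through theta series of Noether--Lefschetz cycles.
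\end{abstract}

\maketitle

\section*{Introduction}

The elliptic genus is the universal rational genus unchanged by flops (\cite{To}). It is an invariant of $K$-equivalence (\cite{BL2}, \cite{Wa}) and satisfies the McKay correspondence (\cite{BL3}). We refer to Libgober's survey \cite{Li} for these results and for the quasi-Jacobi forms which are its values. Physics gives a common reason for them: the elliptic genus is an index of a field theory, and one family of field theories can have several geometric descriptions. This suggests that varieties with equivalent derived categories should have equal elliptic genera. For varieties of general type this follows from Kawamata's theorem that such varieties are $K$-equivalent (\cite{Ka}).

The basic source of derived equivalences which are not birational is Fourier--Mukai duality along a fibration in abelian varieties, or T-duality. In this paper we prove the invariance of the elliptic genus in this situation (theorem \ref{main}). Only an equivalence of the generic fibers is required, and the equality holds for the elliptic classes pushed forward to the base.

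The closest earlier results concern Hodge numbers. Groechenig, Wyss and Ziegler \cite{GWZ} compared those of dual Hitchin systems by $p$-adic integration along the fibers (cf. \cite{LW} for the motivic version). Maulik and Shen \cite{MS} proved their independence of the Euler characteristic for moduli of one-dimensional sheaves. For general derived equivalences see \cite{PS}, \cite{Ab}. Hodge numbers give only the limit $q\to0$ of the elliptic genus, and the higher coefficients are not additive over fibers. We find that they count maps from a fixed elliptic curve to the fibers. Duality then comes from moving this curve between two cusps of a modular curve.

Section 1 recalls the elliptic class and states the main theorem. Section 2 computes the Fourier coefficients of the elliptic class of a unipotent degeneration. In section 3 we deduce that orbifold elliptic classes twisted by translations are invariant under a finite Fourier transform. Section 4 contains the proof of the main theorem and the applications.

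\section{Elliptic genus}

\subsection{Push-forward formulas}
Varieties are complex and homology has complex coefficients. We put $\e(x)=e^{2\pi ix}$ and $q=\e(\tau)$.

Let $X$ be a projective manifold, $D=\sum D_j$ a simple normal crossing divisor, and $E=\sum(1-\delta_j)D_j$ with rational $\delta_j>0$. Let a finite group $G$ act effectively on $(X,E)$, so that the stabilizer of a point preserves each $D_j$ through it. For a commuting pair $\gamma=(\gamma_1,\gamma_2)$ let $\Ell_\gamma(X,E)$ be the summand with $(h,g)=(\gamma_1,\gamma_2)$ in the orbifold elliptic class of \cite[Def. 3.2]{BL3}.

\begin{theorem}[\cite{BL2}, \cite{BL3}]\label{mckay}
The elliptic class $\Ell$ of Kawamata log-terminal pairs is compatible with push-forward by crepant birational morphisms. If $\psi:(X,E)\to(X/G,E_{X/G})$ is the crepant quotient, then
$$\Ell(X/G,E_{X/G})=\frac1{|G|}\sum_\gamma\psi_*\Ell_\gamma(X,E).$$
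\end{theorem}

The elliptic genus $Ell$ is the degree of $\Ell$. As in the toric computations of \cite{BL1}, we use Kronecker's expansion (cf. \cite{We})
$$\frac{\theta'(0)\theta(x-z)}{2\pi i\,\theta(x)\theta(-z)}=\sum_{k\in\ZZ}\frac{\e(kz)}{1-q^k\e(-x)},\qquad 0<{\rm Im}\,z<{\rm Im}\,\tau .$$
Write $T_X=T_X(-\log D)+\sum({\mathcal O}(D_j)-{\mathcal O})$ and $x_j=[D_j]$. For small ${\rm Im}\,z>0$, a component $C$ of the fixed locus of $\gamma$ contributes to $\Ell_\gamma$ the class
\begin{equation}\label{expansion}
Q_\gamma\bigl(T_X(-\log D)\bigr)\prod_j\Bigl(x_j^{\epsilon_j}\sum_{k_j}\frac{\e(k_j\delta_jz)}{1-q^{k_j}\e(-l_j)e^{-x_j}}\Bigr)\cap[C].
\end{equation}
Here $\gamma_1,\gamma_2$ act on ${\mathcal O}(D_j)|_C$ by $\e(k_j),\e(l_j)$, and $k_j$ runs over all rationals with this property. We put $\epsilon_j=0$ if $C\subset D_j$ and $\epsilon_j=1$ otherwise. The factor $Q_\gamma$ is a characteristic class of $\gamma$-equivariant bundles, whose form will not matter.

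\subsection{Abelian fibrations}

\begin{dfn}
An {\it abelian fibration} is a surjective morphism $f:Y\to Z$ of normal projective varieties whose generic fiber is a torsor under an abelian variety over $F=\CC(Z)$. It is {\it minimal} if $Y$ has canonical singularities and $K_Y\sim_\QQ f^*L$ for a $\QQ$-Cartier $\QQ$-divisor $L$.
\end{dfn}

For example, every abelian fibration of a Calabi--Yau manifold is minimal.

\begin{theorem}\label{main}
Let $f:Y\to Z$ and $f':Y'\to Z$ be minimal abelian fibrations with generic fibers $P,P'$. Assume one of the following:

{\rm a)} there is an $F$-linear exact equivalence $D^b(P)\simeq D^b(P')$;

{\rm b)} $P,P'$ are torsors under the same abelian variety $A$ and generate the same subgroup of $H^1(F,A)$.

\noindent Then $f_*\Ell(Y)=f'_*\Ell(Y')$ in the homology of $Z$. In particular $Ell(Y)=Ell(Y')$.
\end{theorem}

\section{Degenerations and theta series}

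\subsection{Toroidal models}
We recall Mumford's construction (cf. \cite{Na}, \cite[VI.1]{FC}). Let $B$ be a complex manifold and $\Delta=\sum\Delta_i$ a simple normal crossing divisor. Let $A=V_\RR/\La$ be a polarized family of $g$-dimensional abelian varieties over $B-\Delta$, with unipotent local monodromy. Here $V=\La\otimes\QQ$, and the polarization $\Omega$ satisfies $\Omega(x,Jx)>0$. Let $\La^\vee\supset\La$ be the dual lattice and $\K=\La^\vee/\La$. Let $\Lie$ be the Lie algebra bundle of the semi-abelian extension of $A$.

For $b\in B$ let $I(b)=\{i:b\in\Delta_i\}$, and let $N_i$ be the logarithms of the monodromies. Put $N_v=\sum v_iN_i$ and $W_b=\sum_{i\in I(b)}N_iV$. Then $W_b$ is isotropic and $W_b^\perp$ is the space of local invariants. The group $\La$ acts on the convex cone
$$C_b=\{(v,x):\ v\in\RR_{\ge0}^{I(b)},\ x\in N_vV_\RR\}$$
by $y\cdot(v,x)=(v,x+N_vy)$.

A {\it model} $\pi:X\to B$ is given by compatible $\La$-invariant simplicial fans with supports $C_b$, finite modulo $\La$, and a lattice point $r_j$ on each ray. We require that the stabilizer of a cone fix it pointwise. We also require a $\pi$-ample $\QQ$-line bundle ${\mathcal H}$ with class $\Omega$ on the smooth fibers. The space $X$ is an orbifold, and $D=\pi^{-1}\Delta$ has normal crossings. Near $b$ it is the quotient by $\La/(\La\cap W_b^\perp)$ of a toric fibration $X^\natural\to A_b$, where $A_b$ is the abelian family with lattice $(\La\cap W_b^\perp)/(\La\cap W_b)$. The semi-abelian extension of $A$ acts on $X$, and
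\begin{equation}\label{logtangent}
T_X(-\log D)=\pi^*\bigl(T_B(-\log\Delta)+\Lie\bigr).
\end{equation}

A vector $c\in W_b^\perp\otimes\CC$ defines a flat line bundle on $X$ near $b$, whose sections have multipliers $\e(\Omega(c,\lambda))$, $\lambda\in\La$. These form the Poincar\'e bundle over the dual semi-abelian family, which has fibers $\Lie_b/(\La^\vee\cap W_b^\perp)$. We shall use the following fact.

\smallskip
(P) {\it The direct image of the Poincar\'e bundle is $\det\Lie$, placed on the zero section in degree $g$.}
\smallskip

\noindent Indeed, by convexity of $C_b$ the derived direct image of ${\mathcal O}$ under $X^\natural\to A_b$ is ${\mathcal O}$ (cf. \cite[VI.1]{FC}). So one takes the cohomology of $A_b$, followed by the cohomology of the group $\La/(\La\cap W_b^\perp)$. This gives zero off the zero section and its Koszul complex near it.

\subsection{Fourier coefficients}

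\begin{dfn}\label{datum}
A {\it local datum} consists of the following.

a) A connected projective manifold $S$ and a polydisc bundle $B\to S$ in a sum of line bundles indexed by a set $I$. The divisor $\Delta$ consists of the coordinate hyperplanes $\Delta_i$, $i\in I$, and the preimage of a divisor on $S$.

b) A family $A$ as above which is a nilpotent orbit along the fibers of $B\to S$. The monodromy is trivial on $\K$ and on $W=\sum_{i\in I}N_iV$.

c) A model $(X,{\mathcal H})$ invariant under translations by the image $\K_S\subset\K$ of $\La^\vee\cap W^\perp$. On the covering of $X$ with group $\La/(\La\cap W^\perp)$ which is trivial over the zero section, the action of the torus $W_\CC/(\La\cap W)$ lifts to ${\mathcal H}$.

d) Vectors $v_1,v_2\in\QQ^I$ such that $N_{v_1},N_{v_2}$ preserve $\La$ and $(v_{1i},v_{2i})\notin\{0\}\times\ZZ$ for all $i\in I$.
\end{dfn}

For $a=(a_1,a_2)\in\K^2$ and a cone $\sigma$ of the fan at $b$, put
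\begin{equation}\label{defR}
R_\sigma=\sum_{k,l}\ \prod_{j\in\sigma}\frac{x_j}{1-q^{k_j}\e(-l_j)e^{-x_j}} .
\end{equation}
The sum is over $k_j\in\QQ$ and $l_j\in\QQ/\ZZ$ such that
$$\sum k_jr_j\in\{v_1\}\times(a_1+\La),\qquad \sum l_jr_j\in(v_2+\ZZ^{I(b)})\times(a_2+\La).$$
Every $r_j$ has a non-zero, non-negative first component. Hence only finitely many terms contribute to each power of $q$.

The series $R_\sigma$ are compatible with passing to faces. Evaluate a monomial $\prod_{j\in\sigma}x_j^{m_j}$ with all $m_j>0$ as $\prod x_j^{m_j-1}\cap[X_\sigma]$, where $X_\sigma$ is the normalized closed stratum. By d), only strata over $S$ occur. Pushing forward, we obtain a $q$-series $\Phi(a)$ with coefficients in $H_*(S)$. It vanishes unless $a\in\K_S^2$.

We call a function $\Phi$ on $\K^2$ {\it self-dual} if $\Phi(ka)=\Phi(a)$ for all integers $k$ prime to $|\K|$, and
$$\Phi(a')=\frac1{|\K|}\sum_a\Phi(a)\,\e\bigl(\Omega(a_1,a_2')-\Omega(a_2,a_1')\bigr).$$

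\begin{theorem}\label{local}
For every local datum the function $\Phi$ is self-dual.
\end{theorem}

We first treat the case $N_{v_1}=0$ and then reduce to it.

\subsection{Noether--Lefschetz cycles}
Fix $n\in\QQ$. The triples $(b,w,p)$ with
$$b\in S,\qquad w,p\in\La^\vee\cap W_b^\perp,\qquad w\notin W,\qquad\Omega(p,w)=n$$
form a manifold \'etale over $S$. For $\tau'\in\HH$ and $y\in W_\CC$ consider on it the equation
\begin{equation}\label{NL}
p+\tau'w+y=0\quad\text{in }\Lie_b .
\end{equation}
For $y=0$ a solution is a homomorphism from $\CC/(\ZZ+\ZZ\tau')$ to the fiber over $b$ (cf. \cite{GLS} for such loci). There are no solutions unless $n>0$.

\begin{lemma}\label{compact}
{\rm a)} For $(\tau',y)$ in a compact set, the solutions of \eqref{NL} form a compact set.

{\rm b)} Fix $y_0\in W$. The solutions with $y=\tau'y_0$, ${\rm Im}\,\tau'\ge1$ and ${\rm Re}\,\tau'$ bounded have relatively compact image in the space of pairs $(b,w)$.
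\end{lemma}

\begin{proof}
Take a sequence of solutions with $b_\nu\to b$. The equation persists along the nilpotent orbit at $b_\nu$. So it holds at period points ${\mathfrak z}_\nu={\mathfrak z}^0(b_\nu)+\sum_{i\in I(b)}\zeta_{i\nu}N_i$, with ${\mathfrak z}^0$ holomorphic, ${\rm Re}\,\zeta_{i\nu}$ bounded and ${\rm Im}\,\zeta_{i\nu}\to\infty$. Write $y=y'+\tau'y''$ with $y',y''\in W_\RR$. In the Hodge norm,
$$|w+y''|^2=n/{\rm Im}\,\tau',\qquad |p+y'|^2=n|\tau'|^2/{\rm Im}\,\tau' .$$
This norm dominates a norm on $V/W_b^\perp$ which tends to infinity. On $W_b^\perp$ it dominates a fixed norm on $W_b^\perp/W_b$.

In case a) it follows that eventually $w_\nu,p_\nu\in W_b^\perp$, with finitely many values modulo $W_b$. The equation bounds the remaining components, since $W_b\otimes\CC$ embeds in $\Lie$ and $\tau'$ stays away from $\RR$.

In case b) we may assume ${\rm Im}\,\tau'_\nu\to\infty$. Then eventually $w_\nu\in W_b$. The plane spanned by $p_\nu$ and $w_\nu+y_0$ is a complex line for ${\mathfrak z}_\nu$. The symplectic reflection in it fixes ${\mathfrak z}_\nu$ and has bounded denominators. The ${\mathfrak z}_\nu$ lie in finitely many Siegel sets (\cite[Ch. II, III]{AMRT}), so by Siegel's finiteness property (\cite[\S15]{Bo}) only finitely many planes occur. Each meets the isotropic space $W_b$ in at most a line. On this line only finitely many of the vectors $w+y_0$ can pair to $n$ with a vector of $\La^\vee$.
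\end{proof}

For $a,c\in\K$ let $z_n(a,c)\in H_*(S)$ be the push-forward of the localized Euler class of \eqref{NL} on the triples with $w\equiv a$, $p\equiv c$ modulo $\La$. By lemma \ref{compact} a), it does not depend on $\tau'$ or $y$. Put
$$\Theta(a,c)=\delta_{a,0}\,\delta_{c,0}\,c_g(\Lie)+\sum_{n>0}z_n(a,c)q^n .$$
A change of basis of $\ZZ w+\ZZ p$ only moves $\tau'$. Hence {\it $\Theta$ is invariant under $SL_2(\ZZ)$ acting on $\K^2$.} Moving $y$ shows that it is invariant under translation of $c$ by $\La^\vee\cap W$. Here we use that $c_g(\Lie)=0$ if $W\ne0$, since $W_\CC$ is a trivial subbundle of $\Lie$.

\begin{prop}\label{theta}
If $N_{v_1}=0$, there is an invertible class $U$, independent of $a$, such that
$$\Phi(a_1,a_2)=U\sum_{c\in\K}\e(-\Omega(c,a_2))\,\Theta(a_1,c).$$
In particular $\Phi$ is self-dual.
\end{prop}

\begin{proof}
The formula implies self-duality. The Fourier transform of $\Phi$ corresponds to the substitution $(a,c)\mapsto(c,-a)$ in $\Theta$, and multiplication by $k$ corresponds to $(a,c)\mapsto(ka,k^{-1}c)$. Both come from $SL_2(\ZZ)$.

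Both sides of the formula vanish unless $a\in\K_S^2$, because $\K_S$ is the annihilator of $\La^\vee\cap W$. So fix $a\in\K_S^2$. We combine holomorphic Morse theory (\cite{Wu}, \cite{Te}) with Novikov's treatment of circle valued functions (\cite{No}).

{\it Step 1: fixed points.} Let ${\mathcal L}\to S$ be the \'etale space of vectors $w\in(a_1+\La)\cap W_b^\perp$. Pull $X$ back to ${\mathcal L}\times_SB$. Since $N_{v_1}=0$, the rotation with speeds $v_1$ commutes with the deck transformations of $X^\natural$. Combined with translation in the direction $w$, it gives a periodic flow on $X$. Let $\gamma$ be the rotation by $\e(v_2)$ followed by translation by $a_2$. It has finite order and commutes with the flow.

Let $X_S$ be the preimage of $S$, and let $\E$ be the pull-back to $X$ of the Koszul resolution of ${\mathcal O}_S$. The fixed components $C$ of the flow are the strata $X_\sigma$ with $(v_1,w)=\sum_{j\in\sigma}k_jr_j$ and all $k_j\ne0$. Split the normal bundle of $C$ as $N_+\oplus N_-$ by the signs of the $k_j$. With direct images taken to ${\mathcal L}$, put
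$${\mathcal R}_C=R\pi_*\bigl(\E|_C\otimes{\rm Sym}\,N_+^\vee\otimes{\rm Sym}\,N_-\otimes\det N_-\bigr)[-{\rm rk}\,N_-].$$
This is graded by the weights of the flow, and finitely many $C$ contribute to each weight. Push forward to $S$ and take the Chern character twisted by $\gamma^{-1}q^{\rm weight}$. By the Lefschetz--Riemann--Roch formula for orbifolds (\cite{Toe}) and \eqref{logtangent}, the sum over $C$ equals
\begin{equation}\label{RR}
\Phi(a)\cdot\frac{{\rm td}(T_B(-\log\Delta)+\Lie)}{{\rm td}(S)}\prod_{i\in I}\bigl(1-q^{v_{1i}}\e(-v_{2i})e^{-\Delta_i}\bigr).
\end{equation}
The factor multiplying $\Phi(a)$ is invertible by definition \ref{datum} d).

A component of ${\mathcal L}$ with $w\in W$ is a copy of $S$. By the localization theorem it contributes ${\rm ch}(R\pi_*\E)=U_0\,c_g(\Lie)$, where $U_0=(-1)^ge^{c_1(\Lie)}/{\rm td}(\Lie)$. This is zero if $W\ne0$, and if $W=0$ the only such component is $w=0$. So these components give the constant term of $\Theta$, and we discard them.

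{\it Step 2: the Novikov complex.} Average a relatively positive curvature form of ${\mathcal H}$ over the flow and $\gamma$. Contracting it with the flow gives a closed 1-form $d\mu$, whose periods are rational with bounded denominators. For a suitable rational $\kappa>0$ we obtain an invariant moment map $\mu:X\to\RR/\kappa\ZZ$. Let $\tilde X$ be the associated covering, with deck transformation $t$ raising $\mu$ by $\kappa$.

On a smooth fiber $d\mu$ has class $\Omega(\cdot,w+y_0)$, where $y_0\in V$ is the contribution of the rotation. We have $y_0\in W$. Indeed, the rotation fixes a closed stratum of the fiber over a general point of $S$, and the first homology of this stratum is $W^\perp/W$.

Fix a weight $n$. For a compact interval $J$ let ${\mathcal A}(J)$ be the weight $n$ part of $R\pi_*(\E|_{\mu^{-1}J})$ on $\tilde X$. At each level, the semistable locus of $\tilde X_S$ has a Stein quotient map to the reduced space, which is proper over ${\mathcal L}$. Weight spaces of direct images under this map are coherent, and can be computed near the level set (cf. \cite{HL}). Lowering the level past a component $C$ removes the locus where the coordinates along $N_-$ vanish. In weight $n$, local cohomology along this locus has a finite filtration whose associated graded is the weight $n$ part of ${\mathcal R}_C$ (cf. \cite[\S2]{Te}, \cite{Wu}). Thus the ${\mathcal A}(J)$ have coherent cohomology. For a regular level $c$, the fiber of the restriction $r_0:{\mathcal A}[c,c+\kappa]\to{\mathcal A}[c]$ is filtered by the weight $n$ parts of all the ${\mathcal R}_C$.

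Let $r_1$ be the restriction to the upper end. On ${\mathcal L}\times\CC_u$ define
$${\mathcal F}={\rm Cone}\bigl(r_0-u\,t^*r_1:\ {\mathcal A}[c,c+\kappa]\to{\mathcal A}[c]\bigr)[-1].$$
We have just described ${\mathcal F}$ at $u=0$. At $u=\e(\kappa\tau')$, the Mayer--Vietoris sequence identifies it with the weight $n$ part of $R\pi_*(\E\otimes L_u)$. Here $L_u$ is the flat line bundle whose sections satisfy $s(tx)=u^{-1}s(x)$.

{\it Step 3: the general fiber of ${\mathcal F}$.} Up to a flat line bundle from the base, $L_u$ is the Poincar\'e bundle at $\tau'(w+y_0)$. By (P), $R\pi_*(\E\otimes L_u)$ is supported where $p+\tau'(w+y_0)=0$ for some $p\in\La^\vee\cap W_b^\perp$. The Chern character of the summand indexed by $p$ is $U_0$ times the localized Euler class of this equation.

On this locus $L_u$ is trivialized by $\e(\Omega(p+\tau'(w+y_0),x))$, where $x\in V_\RR$. Under the invariant smooth trivialization $s\mapsto s\,\e(\tau'\mu)$, this section becomes $\e(\Omega(p,x))$ times an invariant function. So the summand has weight $\Omega(p,w)$, and $\gamma^{-1}$ acts on it by $\e(-\Omega(p,a_2))$.

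By lemma \ref{compact} b) and the finiteness in step 1, the support of ${\mathcal F}$ is proper over a small disc in $\CC_u$. Its direct image on the product of $S$ with this disc is therefore coherent, and its twisted Chern character on $S\times\{u\}$ is independent of $u$. Comparing $u=0$ with $u\ne0$ and using \eqref{RR} proves the formula.
\end{proof}

\begin{example}
Take $I=\emptyset$, $\K=0$ and a semistable elliptic surface over $S$, with $\lambda=-c_1(\Lie)$. Each of the $12\lambda$ nodes contributes $\sum_{k\ne0}(1-q^k)^{-1}(1-q^{-k})^{-1}=-2\sum\sigma_1(n)q^n$. On the other hand, a general elliptic curve has $24\sigma_1(n)\lambda$ homomorphisms of degree $n$ to the fibers. Both sides give $\lambda(1-24\sum\sigma_1(n)q^n)$, the quasi-modular Eisenstein series of weight 2.
\end{example}

\subsection{Cutting, and the proof of theorem \ref{local}}
For a primitive $\xi\in\La\cap W$ write $\Omega(\xi,\La)=d\ZZ$ with $d>0$, and put $N_\xi=\Omega(\xi,\cdot)\xi/d$. Choose bases $\xi_i$ of $\La\cap W$ and $y_i$ of $\La/(\La\cap W^\perp)$ with $\Omega(\xi_i,y_j)=d_i\delta_{ij}$. Then $N_{v_1}y_j=\sum c_{ij}\xi_i$ with integers satisfying $c_{ij}d_i=c_{ji}d_j$. It follows that $N_{v_1}$ is an integral combination of the $N_{\xi_i}$ and the $N_{\xi_i+\xi_j}$. We argue by induction on $g$, and for fixed $g$ on the number of terms in an expression $N_{v_1}=\sum\alpha_\xi N_\xi$. If there are no terms, proposition \ref{theta} applies.

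Fix one $\xi$ and put $\alpha=-\alpha_\xi\ne0$. We use the degeneration to the symplectic cut (\cite{Le}) for the group $\CC^*$ generated by $\xi$. By definition \ref{datum} c), each cone $\sigma$ has a moment interval $J_\sigma$. It is bounded by the one-sided derivatives in the direction $\xi$ of the strictly convex function defining ${\mathcal H}$, and it is $\RR$ if this direction leaves $C_b$. Choose $c\in\QQ$ so that $c+d\ZZ$ avoids all endpoints. For $\nu\in\ZZ$ let $\Sigma_\nu=\{\sigma:c+\nu d\in J_\sigma\}$. By strict convexity, the support of $\Sigma_\nu$ maps bijectively to $C_b/\RR\xi$.

The image of $\Sigma_0$ defines the geometric quotient $X^-$ at level $c$. It is a model over $B$ of relative dimension $g-1$, with lattice $(\La\cap\xi^\perp)/\ZZ\xi$. We keep $v_1,v_2$ for it.

Next multiply $B$ by a disc with coordinate $\varepsilon$, and the period map by $\exp(N_\xi\log\varepsilon/2\pi i)$. Let $e$ be the new basis vector. Define $X^+$ by the following cones and their faces:
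\begin{align*}
&\sigma+\RR_{\ge0}(e+\nu\xi),&& J_\sigma\cap[c+(\nu-1)d,\,c+\nu d]\ne\emptyset,\\
&\sigma+\RR_{\ge0}(e+\nu\xi)+\RR_{\ge0}(e+(\nu+1)\xi),&&\sigma\in\Sigma_\nu .
\end{align*}
The bundle ${\mathcal H}$ extends to a relatively ample one, with the convex function equal to $\nu c+d\nu(\nu-1)/2$ at $e+\nu\xi$. The fiber at $\varepsilon=1$ is $X$, and the fiber at $\varepsilon=0$ has double locus $X^-$. We equip $X^+$ with the vectors $(v_1,\alpha)$ and $(v_2,0)$, which removes the term $\alpha_\xi N_\xi$.

Translations by $W^\perp$ preserve the moment intervals, and the linearization for the torus of $W$ passes to both constructions. So both are local data, and their functions $\Phi^\pm$ are self-dual by induction. The group $\K^-$ is $\langle\xi/d\rangle^\perp/\langle\xi/d\rangle$. We pull $\Phi^-$ back to $(\langle\xi/d\rangle^\perp)^2$ and extend it by zero to $\K^2$, which preserves self-duality. The theorem now follows from the identity
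\begin{equation}\label{cut}
(1-q^\alpha)\,\Phi^+=\Phi+\alpha\,\Phi^- .
\end{equation}

To prove it, let $R^\alpha$ and $R^0$ be the series \eqref{defR} on $X^+$ for $(v_1,\alpha)$ and $(v_1,0)$. Let $t$ be the sum of the variables of the new rays, so that $t$ is the class of $\{\varepsilon=0\}$. On a cone with at most one new ray, the definition gives $(1-q^\alpha e^{-t})R^\alpha=(1-e^{-t})R^0$.

Consider a cone with two new rays, with variables $x,x'$. Each term of the series $R^-_\sigma$ for $X^-$ is multiplied by
$$\sum_k\frac{xx'}{(1-\zeta^{-1}q^{\alpha-k}e^{-x})(1-\zeta q^ke^{-x'})},$$
where $k$ runs over a coset of $\ZZ$ and $\zeta$ is a root of unity, neither depending on $\alpha$. Put $h(k)=(1-\zeta^{-1}q^{-k}e^{-x})^{-1}$. After multiplication by $1-q^\alpha e^{-t}$ the sum becomes
$$xx'\sum_k\Bigl(h(k-\alpha)+\frac1{1-\zeta q^ke^{-x'}}-1\Bigr).$$
Since $h(-\infty)=1$ and $h(+\infty)=0$, we have $\sum_k(h(k-\alpha)-h(k))=\alpha$. Hence
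$$(1-q^\alpha e^{-t})R^\alpha=(1-e^{-t})R^0+\alpha\,xx'R^- .$$
Now push forward. The divisor $\{\varepsilon=0\}$ has trivial normal bundle. The series $tR^0$ gives the specialization of a class which equals $\Phi$ at $\varepsilon=1$, and $xx'$ is the class of $X^-$. This yields \eqref{cut}. \qed

\section{Fourier transform of the orbifold elliptic class}

\subsection{Equivariant models}\label{models}
Let $T_1,T_2$ be commuting automorphisms of $\La^\vee$ whose eigenvalues are roots of unity. Write $V=V^1\oplus V'$, where $V^1$ is the largest subspace on which both are unipotent, and let ${\rm pr},{\rm pr}'$ be the projections. For some integer $0\le t\le2g$ the operator $(T_1-1)+t(T_2-1)$ is invertible on $V'$. It is nilpotent on $V^1$, and its characteristic polynomial has bounded coefficients. Hence there is $m\ge3$, depending only on $g$, such that $\frac1m\La^\vee$ contains ${\rm pr}\,\La^\vee$ and every $y\in V'$ with $(T_1-1)y,(T_2-1)y\in{\rm pr}'\La^\vee$.

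Let $A$ be a polarized abelian variety over $F=\CC(Z)$. Let $F'/F$ be a Galois extension with group $G$ over which the points of $\frac1m\La^\vee/\La$ are rational. Choose a smooth projective $G$-model $B\to Z$ of $F'$ and an invariant simple normal crossing divisor $\Delta$ outside which $A$ has good reduction. After blowing up, stabilizers preserve the branches of $\Delta$. The local monodromy is unipotent since $m\ge3$.

The domains of linearity of
$$\max_{y\in\frac1m\La^\vee}\Bigl(\Omega(x,y)-\tfrac12\Omega(N_vy,y)\Bigr)$$
form fans on the $C_b$ which are invariant under $G$, under $-1$ and under $\frac1m\La^\vee$ (cf. \cite{Na}, \cite[VI.1]{FC}). Take an equivariant projective smooth subdivision, and then its barycentric subdivision. This gives a model $\pi:X\to B$ which is a projective manifold, with a symmetric invariant ${\mathcal H}$. Any of these symmetries which preserves a cone fixes it pointwise.

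Write $\pi^*\Delta_i=\sum m_{ij}D_j$. We consider invariant divisors $E=\sum(1-\delta_j)D_j$ with
\begin{equation}\label{discrepancy}
\delta_j=\sum_im_{ij}b_i>0,\qquad b_i\in\QQ .
\end{equation}

Fix a commuting pair $\gamma$ in $G$, and let $\Gamma=\ZZ^2$ act on $\K$ through it. The commuting pairs $a\gamma=((a_1,\gamma_1),(a_2,\gamma_2))$ of $\K\rtimes G$ correspond to the cocycles $a\in Z^1=Z^1(\Gamma,\K)$. Cup product and $\e(\Omega)$ give a pairing $\langle a,a'\rangle$, which is perfect on $H^1(\Gamma,\K)$. Put $\Psi_\gamma(a)=\pi_*\Ell_{a\gamma}(X,E)$. It depends only on the cohomology class of $a$.

\begin{theorem}\label{fourier}
We have $\Psi_\gamma(ka)=\Psi_\gamma(a)$ for $k$ prime to $|\K|$, and
$$\Psi_\gamma(a')=\frac1{|\K|}\sum_{a\in Z^1}\langle a,a'\rangle\,\Psi_\gamma(a).$$
\end{theorem}

The operator on the right is the unitary Fourier transform on $H^1(\Gamma,\K)$, since this group has order $|\K^\Gamma|^2$.

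\subsection{Reduction to a local datum}
By \eqref{logtangent}, the factor $Q$ in \eqref{expansion} comes from $B^\gamma$ and does not depend on $a$. Group the terms of the remaining factor by $v_{1i}=\sum_jm_{ij}k_j$. By \eqref{discrepancy} they have the common factor $\e(z\sum v_{1i}b_i)$. They are supported over $B^\gamma\cap\bigcap_{v_{1i}\ne0}\Delta_i$. Fix $v_1$ and a component $S$ of this set, and let $\Psi(a)\in H_*(S)$ be the push-forward of the corresponding terms. It suffices to prove the theorem for $\Psi$.

Let $I=\{i:S\subset\Delta_i\}$. Choose $v_2\in\QQ^I$ so that $\gamma_2$ acts on ${\mathcal O}(\Delta_i)|_S$ by $\e(v_{2i})$. The strata of $X$ over $S$, with their line bundles ${\mathcal O}(D_j)$ and group actions, are unchanged by deformation to the normal cone of $\bigcap_I\Delta_i$. So we may replace $B$ by a polydisc bundle in $\bigoplus_I{\mathcal O}(\Delta_i)|_S$ and $A$ by its nilpotent orbit, keeping the fans.

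Now $\gamma_1,\gamma_2$ act on $B$ as the rotations by $\e(v_1),\e(v_2)$. Following them by parallel transport back along these rotations gives commuting automorphisms $T_1,T_2$ of the local system $\La$. We let $\Gamma$ act through them. Their unipotent parts are $\exp(\pm N_{v_1}),\exp(\pm N_{v_2})$. Their semisimple parts have finite order and preserve the Hodge structure and the fans. Thus $V=V^1\oplus V'$ is an orthogonal splitting of variations of Hodge structure. Put
$$\La^1=\La\cap V^1,\qquad A^1=V^1_\RR/\La^1,\qquad\K^1={\rm pr}(\La^\vee)/\La^1 .$$

A cone whose interior meets $\RR^{I(b)}\times V^1_\RR$ is preserved by the semisimple parts, so it lies in this subspace. These cones define a model $X^1$ of $A^1$. With $v_1,v_2$ it is a local datum:
\begin{itemize}
\item The monodromy on $W$ preserves a definite form and is trivial modulo $m$, so it is trivial.
\item Triviality of the monodromy on $\K^1$ and invariance under $\K^1$ follow from the choice of $m$.
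\item The obstruction to linearizing ${\mathcal H}$ for $\xi\in W$ is a class in $H^1(X^1,\QQ)$. It is odd under $-1$, so it vanishes on the zero section. On fibers it is $\pm\Omega(\xi,\cdot)$, so it vanishes on the covering in definition \ref{datum} c).
\end{itemize}
Let $\Phi$ be the function of this datum. It is supported on $(\K^1_S)^2$. Being self-dual, it is therefore invariant under translations by vectors of $W$.

Let $\partial:A\to A^2$ be the coboundary $y\mapsto((T_1-1)y,(T_2-1)y)$. We claim that for a positive constant independent of $a$,
\begin{equation}\label{transfer}
\Psi(a)={\rm const}\sum_{w\in(\K^1)^2\cap(a+\partial A)}\Phi(w).
\end{equation}

Let $x$ be a fixed point of $a\gamma$ over $S$. The loops around the $D_j$ at $x$, together with lifts of the two elements of $a\gamma$, generate an abelian group. It acts on $V$ by affine maps with translation parts in $\La^\vee$. It has a unique fixed point $y$ in $V'$, well defined modulo ${\rm pr}'\La$, and $y\in\frac1m\La^\vee$. After translation by $-y$ all translation parts lie in $V^1$. For the loops this says that the cone of $x$ belongs to the fan of $X^1$. So the projection to the Lie algebra of $A/A^1$ is holomorphic near $x$. Its value at $x$ is $\gamma$-invariant, hence zero.

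The fixed locus is therefore the disjoint union of the fixed loci in the translates $X^1+y$. Here $y$ runs over the finitely many cosets of $A^1$ with $w=a+\partial y\in(A^1)^2$. For $y\in V'$ we have $w\in(\K^1)^2$, and $a\gamma$ acts on $X^1+y$ as $w\gamma$ acts on $X^1$. On $X^1$ the lifts of $w\gamma$ which have a fixed point are torus elements. Their fixed loci are strata, and comparing \eqref{expansion} with \eqref{defR} shows that they contribute $\Phi(w)$.

Finally, $\Phi$ is invariant under $(\K^1)^2\cap\partial A^1$, because $\partial V^1\subset W^2$. The map from the cosets $y$ to the set in \eqref{transfer} modulo this group is surjective with fibers of equal size. This proves \eqref{transfer}.

\subsection{Poisson summation}
The invariance under $k$ follows from \eqref{transfer}, since $k$ may be changed modulo $|\K|$ to be prime to $|\K^1|$.

Put $H=H^1(\Gamma,\K)$ and $H'=H^1(\Gamma,\K^1)$. The group $\Gamma$ acts trivially on $\K^1_S$. So $\Phi$ descends to $H'$, and by theorem \ref{local} it equals its Fourier transform for the cup product. For a subgroup $R\subset H\oplus H'$ write $R\Phi(a)=\sum_{(a,w)\in R}\Phi(w)$. By \eqref{transfer}, $\Psi$ is a positive multiple of $R\Phi$, where
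$$R=\{(a,w):\ a=w\text{ in }H^1(\Gamma,A)\}.$$
The Pontryagin dual of $H^1(\Gamma,A)$ is $H^1(\Gamma,\La^\vee)$. So the annihilator of $R$ for the pairing $\langle a,a'\rangle\langle w,w'\rangle^{-1}$ is
$$R^\perp=\{(x,{\rm pr}\,x):\ x\in H^1(\Gamma,\La^\vee)\}.$$
By Poisson summation, the Fourier transform of $R\Phi$ is a positive multiple of $R^\perp\Phi$. We have $R^\perp\subset R$ because $H^1(\Gamma,V')=0$.

Let $(a,w)\in R$ with $\Phi(w)\ne0$. Then $w$ lifts to an integral cocycle $\tilde w$ with values in $W^\perp\cap V^1$. For some $y\in V_\RR$ the cocycle $\tilde w+\partial y$ lifts $a$, so it has values in $\La^\vee$. Its projection is $\tilde w+\partial\,{\rm pr}\,y$. Hence $(a,w)\in R^\perp+(0,H'')\subset R$, where $H''=\ker(H'\to H^1(\Gamma,A^1))$.

Since $\Phi$ is $H''$-invariant, $R\Phi$ is a positive multiple of $R^\perp\Phi$. So the Fourier transform multiplies $\Psi$ by a positive number. As it is unitary, it fixes $\Psi$. This proves theorem \ref{fourier}. \qed

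\section{Fourier--Mukai partners}

\subsection{The kernel as a projective representation}\label{kernel}
Assume a) of theorem \ref{main}, and let $A_P,A_{P'}$ be the abelian varieties acting on $P,P'$. By Orlov \cite{Or}, the equivalence induces an isometric isomorphism $A_P\times A_P^\vee\to A_{P'}\times A_{P'}^\vee$. Let $x:A_P\to A_{P'}$ and $y:A_P^\vee\to A_{P'}$ be its first row. If $y$ is an isogeny, the kernel is a shift of a geometrically simple semi-homogeneous vector bundle (\cite[\S\S3--4]{Or}).

We may assume that this is the case. Let $\phi:A_P^\vee\to A_P$ come from an ample line bundle over $F$. Convolution with the Fourier transform of its $n$-th power is an autoequivalence of $D^b(P)$, which replaces $y$ by $y\pm nx\phi$. The isometry condition gives $x\hat y=y\hat x$, whence
$$(y+ix\phi)\phi^{-1}(\hat y-i\phi\hat x)=y\phi^{-1}\hat y+x\phi\hat x .$$
The right side is positive definite. So $\det(y+nx\phi)$ is a non-zero polynomial in $n$.

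Let $\E$ be the kernel and $r$ its rank. By Mukai \cite[\S7]{Mu}, ${\mathcal End}\,\E$ is geometrically a sum of $r^2$ distinct torsion line bundles. On an \'etale covering each is generated by an automorphism of finite order, unique up to roots of unity. These automorphisms span over $\CC$ an algebra $M_r(\CC)$ stable under the covering group. So ${\mathcal End}\,\E$ is associated with a homomorphism with finite image
$$\rho:\pi_1^{et}(P\times_FP')\to PGL_r(\CC).$$
Its class in $H^2(P\times P',\QQ/\ZZ)$ is, up to sign, the Kummer class of $\frac1r\det\E$.

Let $\La_P,\La_{P'}$ be the period lattices. The mixed component of $c_1(\E)/r$ is a pairing between them. Moving $p\in P$ by a vector $x$ tensors $\E_p$ with the flat line bundle given by pairing with $x$. The bundles $\E_p$ are simple and pairwise non-isomorphic, so the pairing is non-degenerate. We identify $\La_{P'}\otimes\QQ$ with $V=\La_P\otimes\QQ$ so that it becomes a polarization $\Omega$, up to the same sign. The two properties of the $\E_p$ then read as follows.

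\smallskip
$(*)$ {\it $\rho|_{\La_{P'}}$ is irreducible. For $x\in V$, a linear lift of it is isomorphic to its twist by $\e(\Omega(x,\cdot))$ if and only if $x\in\La_P$.}
\smallskip

Let $\La$ be a sufficiently divisible multiple of $\La_P\cap\La_{P'}$, and let $A$ be the corresponding abelian variety over $F$. Put $M=\La_P/\La$ and $M'=\La_{P'}/\La$, both subgroups of $\K$. For $F'$ large, the torsors come from cocycles $\alpha,\alpha'$ of $G$ with values in $\K/M,\K/M'$. Put
$$G_P=\{(a,\gamma)\in\K\rtimes G:\ a\in\alpha(\gamma)+M\},$$
and define $G_{P'}$ likewise. Then $P=A_{F'}/G_P$ and $P'=A_{F'}/G_{P'}$.

By the seesaw principle, $\frac1r\det\E$ is the sum of $\QQ$-line bundles on $P$ and on $P'$ and of the pull-back of the Poincar\'e $\QQ$-bundle on $A^\vee\times A^\vee$. The Kummer class of the last is the cup product of the two tautological $\K$-valued cocycles. The groups $G_P\times_GG_{P'}$ are cofinal among the finite quotients of $\pi_1^{et}(P\times P')$. So, after shrinking $\La$ and enlarging $F'$, $\rho$ is a projective representation of $G_P\times_GG_{P'}$ with cocycle
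\begin{equation}\label{cocycle}
\beta\cdot\beta'\cdot(a\cup a').
\end{equation}
Here $\beta,\beta'$ are $\CC^*$-valued cocycles of $G_P,G_{P'}$ representing Kummer classes. They are therefore trivial in the Brauer groups of $F(P),F(P')$.

Fix a commuting pair $\gamma$ in $G$. Let $Z_P\subset Z^1$ be the set of $a$ for which $a\gamma$ lies in $G_P$, and define $Z_{P'}$ likewise. For $a\in Z_P$ and $a\gamma=(s_1,s_2)$ put $\beta(a)=\beta(s_1,s_2)/\beta(s_2,s_1)$. The next lemma is an instance of the character formula for group actions on linear categories (cf. \cite{GK}).

\begin{lemma}\label{gauss}
For every $a\in Z^1$,
$$\frac1{|M'|}\sum_{a'\in Z_{P'}}\beta'(a')\langle a,a'\rangle=\sum_{x\in\K/M,\ a+\partial x\in Z_P}\beta(a+\partial x)^{-1}.$$
\end{lemma}

\begin{proof}
The group $\Gamma'=\Gamma\times_GG_{P'}$ is an extension of $\Gamma$ by $M'$. Form its group algebra twisted by $\beta'\cdot(a\cup a')$, and let ${\mathcal U}$ be the part lying over the first generator of $\Gamma$. The left side is the trace on ${\mathcal U}$ of the average of the conjugations by the lifts of the second generator.

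This average is the projection to the centralizer of $M'$, followed by one conjugation. The centralizer is a sum of lines, one for each irreducible $\beta'$-twisted representation of $M'$ fixed by the first generator. So the trace is a sum over the representations fixed by $\Gamma$. If one of them extends to $\Gamma'$ after the cocycle is multiplied by $c\in H^2(\Gamma,\CC^*)=\CC^*$, its term is $c^{-1}$.

By $(*)$, the irreducible representations are the twists of $\rho|_{M'}$ by the elements of $\K/M$. Replacing $a$ by $a+\partial x$ changes the cocycle by the coboundary of $\e(\Omega(x,a'))$. This carries the corresponding twist to $\rho|_{M'}$, so it remains to find the term of $\rho|_{M'}$ itself.

If $a\in Z_P$, pull $\rho$ back to $\Gamma'$ using $a$. By \eqref{cocycle} the term is $\beta(a)^{-1}$. In general, compare $a_i$ with a lift $(a_i^0,\gamma_i)\in G_P$. The $i$-th generator twists $\rho|_{M'}$ by the character of $a_i-a_i^0$. By $(*)$, $\rho|_{M'}$ is fixed by $\Gamma$ only if $a\in Z_P$.
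\end{proof}

\subsection{Comparison of canonical classes}
Derived equivalent torsors need not have points over the same fields (cf. \cite{AAFH}). They do over the following ones.

\begin{lemma}\label{points}
Let $F\subset k=k_0((t))$ with $k_0$ algebraically closed. Under either assumption of theorem \ref{main}, $P(k)\ne\emptyset$ if and only if $P'(k)\ne\emptyset$.
\end{lemma}

\begin{proof}
Case b) is clear. In case a) let $\sigma$ generate ${\rm Gal}(k)=\hat\ZZ$. The $k$-points of an abelian variety have a divisible subgroup of finite index. So $H^1(k,A_{P'})$ is the group of $\sigma$-coinvariants of the torsion of $A_{P'}$. It is dual to the group of $\sigma$-invariant $\lambda\in\La_{P'}^\vee\otimes\hat\ZZ$.

Take a $k$-point of $P$ as origin, and let $\tilde\sigma\in\pi_1^{et}(P_k)$ be the resulting lift of $\sigma$. By $(*)$ we have $\La_{P'}^\vee\subset\La_P$, so each such $\lambda$ is an element of $\pi_1^{et}(P_k)$ commuting with $\tilde\sigma$. The $\hat\ZZ$-valued first Chern class of a line bundle on $P_k$ vanishes on the pair $(\tilde\sigma,\lambda)$. For a symmetric bundle this follows by applying $-1$, and for a bundle in ${\rm Pic}^0$ by divisibility. Hence $\beta$ has trivial commutator on this pair.

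The operator $\rho(\lambda)$ commutes with $\rho(\La_{P'})$, so it is scalar. Now \eqref{cocycle} gives $\e(\Omega(\lambda,\alpha'(\sigma)))=1$ for all $\lambda$. Thus $P'_k$ is trivial. The converse is symmetric.
\end{proof}

In case b) put $\La=\La_P$. Take a polarization so divisible that $P$ comes from $\alpha\in Z^1(G,\K)$. Then $P'$ comes from $\alpha'=k\alpha$ with $k$ prime to $|\K|$. Define $G_P,G_{P'}$ as before, with $M=M'=0$.

In both cases choose a rational $N$-canonical form $\eta$ on $Y$ with ${\rm div}\,\eta=Nf^*L$. Its pull-back to $A_{F'}$ is invariant under translations, hence under $\K\rtimes G$. So it descends to $Y'$, where by minimality its divisor is $Nf'^*L'$ for some $L'$.

\begin{lemma}\label{crepant}
$L=L'$.
\end{lemma}

\begin{proof}
Fix a prime divisor of $Z$ with local equation $t$, and let $\ell,\ell'$ be its coefficients in $L,L'$. Let $C\subset Y$ be a prime divisor dominating it, and put $e={\rm ord}_Ct$. The completion of $\CC(Y)$ along $C$ gives a point of $P$ over a field $k_0((t^{1/e}))$. By lemma \ref{points}, $P'$ has a point there too. This condition depends only on the inertia group. So both torsors have points over a finite extension $F_1/F$ having a place of ramification index $e$ over $t$.

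Over $F_1$ there is thus an isogeny $P\to P'$ given by a scalar on $V$. It multiplies $\eta$ by a constant. Extend ${\rm ord}_C$ to a valuation $\nu$ of $F_1(P)$ over the chosen place. By Abhyankar's lemma the extension is unramified. The restriction of $\nu$ to $F(P')$ is therefore $c\cdot{\rm ord}_{C'}$, for a divisor $C'$ over $Y'$ and an integer $c\ge1$.

The order of $\eta$ as a logarithmic form is preserved in finite extensions of valued fields. If $\delta'$ is the log discrepancy of $C'$, this gives $1+e\ell=c\delta'+e\ell'$. Since $Y'$ is canonical, $\delta'\ge1$, and so $\ell\ge\ell'$. By symmetry $\ell=\ell'$.
\end{proof}

\subsection{Proof of theorem \ref{main}}
Construct $\pi:X\to B$ for $A$ as in section \ref{models}, with $\Delta$ so large that $E=\pi^*L-\frac1N{\rm div}\,\eta$ is supported on $D$. By \eqref{logtangent}, $K_X+D$ is a pull-back from $B$. So $E$ has the form \eqref{discrepancy}, with positivity because $Y$ is canonical. By lemma \ref{crepant}, the quotients of $(X,E)$ by $G_P$ and $G_{P'}$ are crepant birational over $Z$ to $Y$ and $Y'$. Pushing $\Psi_\gamma$ forward to $Z$, theorem \ref{mckay} gives
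$$f_*\Ell(Y)=\frac1{|G|}\sum_\gamma\frac1{|M|}\sum_{a\in Z_P}\Psi_\gamma(a),$$
and similarly for $Y'$. Case b) follows at once from $\Psi_\gamma(k\alpha)=\Psi_\gamma(\alpha)$.

In case a), $\beta$ is trivial in the Brauer group of $\CC(X)^{G_P}$, so it is the coboundary of a cochain of rational functions. Their divisors form a 1-cocycle in the permutation module ${\rm Div}\,X$, and hence a coboundary. So some line bundle on $X$ carries a $\beta$-twisted action of $G_P$. Its fiber at a fixed point of $a\gamma$ shows that $\beta(a)=1$ whenever $\Psi_\gamma(a)\ne0$. The same holds for $\beta'$. Theorem \ref{fourier} and lemma \ref{gauss} now give
\begin{align*}
\frac1{|M'|}\sum_{a'\in Z_{P'}}\Psi_\gamma(a')
&=\frac1{|\K|}\sum_{a\in Z^1}\Psi_\gamma(a)\,\frac1{|M'|}\sum_{a'\in Z_{P'}}\beta'(a')\langle a,a'\rangle\\
&=\frac{|\K/M|}{|\K|}\sum_{a\in Z_P}\beta(a)^{-1}\Psi_\gamma(a)=\frac1{|M|}\sum_{a\in Z_P}\Psi_\gamma(a).
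\end{align*}
Summing over $\gamma$ completes the proof. \qed

\subsection{Application I: derived invariance}

\begin{theorem}\label{derived}
Let $Y$ be a projective manifold with $K_Y$ semi-ample, such that the general fiber of its Iitaka fibration is an abelian variety. Then $Ell(Y')=Ell(Y)$ for every projective manifold $Y'$ with $D^b(Y')\simeq D^b(Y)$. In particular this holds if $K_Y$ is semi-ample and $\kappa(Y)\ge\dim Y-1$.
\end{theorem}

\begin{proof}
The equivalence identifies the canonical rings; let $Z$ be their Proj. By \cite[Th. 3.4]{LO}, the support of the kernel over the base point free locus of $|nK_Y|$ lies over that of $|nK_{Y'}|$. The support surjects to $Y'$, so $K_{Y'}$ is semi-ample. By \cite[Th. 1.3]{LO}, over a dense open subset of $Z$ the kernel comes from the fiber product. So the generic fibers are derived equivalent over $\CC(Z)$. A Fourier--Mukai partner of an abelian variety is abelian (\cite{HN}). Thus both Iitaka fibrations are minimal abelian fibrations, and theorem \ref{main} a) applies.
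\end{proof}

\subsection{Application II: one-dimensional sheaves}
For coprime $d,\chi$ let $M(d,\chi)$ be the moduli space of stable sheaves on $\PP^2$ with Hilbert polynomial $dm+\chi$. It is a projective manifold. Its Hodge numbers do not depend on $\chi$ (\cite{MS}), but its cohomology ring in general does (\cite{LMP}).

\begin{theorem}
For every $d$, the elliptic genus of $M(d,\chi)$ is the same for all $\chi$ prime to $d$.
\end{theorem}

\begin{proof}
The canonical class is pulled back under the support map to $|{\mathcal O}(d)|$ (\cite{Wo}). The generic fiber is ${\rm Pic}^{\chi+g-1}$ of the generic curve, where $g-1=d(d-3)/2$. Its class is $(\chi+g-1)[{\rm Pic}^1]$, and $d\,[{\rm Pic}^1]=0$. The number $\gcd(\chi+g-1,d)$ is $2$ if $d\equiv2\pmod4$ and $1$ otherwise. So these classes generate the same subgroup for all $\chi$, and theorem \ref{main} b) applies.
\end{proof}

\subsection{Concluding remarks}
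The proof uses the group law on the fibers throughout. It does not decide whether the elliptic genus is invariant under all derived equivalences, for example those of Calabi--Yau manifolds without abelian fibrations.

\end{document}
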